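\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}

\title{Brauer classes of order prime to the degree\\ on diagonal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a diagonal surface of any degree $d$ over $\Q$ we compute the $\ell$-primary part of the Brauer group for every odd prime $\ell\nmid d$. Modulo constants it vanishes unless $d$ is even and $\ell$ is $3$, $5$ or $7$. These classes play no part in the Brauer--Manin obstruction to the Hasse principle. For odd $d$ we compute the $2$-primary part up to a bounded error and show that it can obstruct the Hasse principle.
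\end{abstract}

\section{Introduction}

Let $X\subset\PP^3_\Q$ be the surface
$$c_0x_0^d+c_1x_1^d+c_2x_2^d+c_3x_3^d=0,\qquad c_i\in\Q^*.$$
Write $\ov X=X\times_\Q\ov\Q$, and let $\Br_0(X)$ be the group of constant Brauer classes. We denote the absolute Galois group of a field $k$ by $\Gamma_k$, and the $\ell$-primary part of an abelian group $H$ by $H\{\ell\}$.

For $d=4$, Ieronymou and Skorobogatov \cite{IS} proved that the odd order part of $\Br(X)/\Br_0(X)$ is $0$, $\Z/3$ or $\Z/5$, according to the class of $c_0c_1c_2c_3$ modulo fourth powers. They also proved that it does not obstruct the Hasse principle. Gvirtz and Skorobogatov \cite{GS} completed the case $d=4$ by a method that can in principle be run for any one degree, and they report computations of Gvirtz in degrees $5$ and $6$. Diagonal K3 surfaces of degree $2$ are treated in \cite{GLN}, and diagonal quartics over number fields in \cite{I}. Here we treat all degrees at once.

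A {\em quadruple} is an element $a=(a_0,\dots,a_3)=(A_0,\dots,A_3)/m$ of $(\Q/\Z)^4$ whose entries are non-zero and have sum zero. Here $m$ is the order of $a$. Two quadruples are {\em conjugate} if they generate the same group. Put $c^a=\prod c_i^{A_i}\in\Q^*/\Q^{*m}$.

\begin{theo}\label{main}
Let $\ell$ be an odd prime not dividing $d$. Then
$$\big(\Br(X)/\Br_0(X)\big)\{\ell\}=\Br(\ov X)\{\ell\}^{\Gamma_\Q}\simeq(\Z/\ell)^r.$$
If $\ell>7$, then $r=0$. For $\ell=3,5,7$, the integer $r$ is the number of conjugacy classes containing a quadruple $a=(A_0,\dots,A_3)/m$ such that $m\mid d$, the vector $(A_i)$ is a permutation of an entry of Table \ref{tab} for $\ell$ and $m$, and
$$c^a\in\kappa\,\Q(\mu_m)^{*m}$$
for the number $\kappa$ attached to that entry.
\end{theo}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|lll}
\ell&m&\multicolumn{3}{l}{(A_0,A_1,A_2,A_3):\ \kappa}\\ \hline
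7&6&(1,1,1,3):-7&(1,1,2,2):28\\
&12&(1,2,2,7):49/4\\
&30&(1,5,5,19):(-7/25)^5\\ \hline
5&4&(1,1,1,1):5\\
&6&(1,1,1,3):1/5&(1,1,2,2):-4/5\\
&12&(1,2,2,7):1/100&(1,3,3,5):(-5/3)^3&(1,1,5,5):125\\ \hline
3&\text{even},\ \geq4&(1,1,1,m-3):(-3)^{m/2-3}\\
&8&(1,1,2,4):-12&(1,2,2,3):48&(1,1,3,3):81\\
&10&(1,2,2,5):1/12&(1,2,3,4):4/3&(1,1,2,6):1/48\\
&&(1,1,3,5):-1/3&(1,1,4,4):-576\\
&14&(1,1,5,7):81&(1,3,5,5):81&(1,2,5,6):-324\\
&&(1,1,2,10):-81/16\\
&16&(1,2,4,9):36\\
&20&(1,4,4,11):1/576&(1,2,6,11):1/36&(2,2,3,13):1/576\\
&&(1,1,7,11):-R&(1,2,7,10):-4R&(2,2,7,9):16R\\
&&(1,4,7,8):-64R&(1,2,3,14):R/16&(1,3,8,8):256R\\
&&(1,3,7,9):3^{10}&(1,1,9,9):3^{10}5^5\\
&22&(1,2,2,17):2^83^5\\
&28&(1,2,10,15):(81/2)^2&(2,2,5,19):(81/32)^2\\
&40&(1,4,14,21):(2R)^2&(2,4,7,27):(R/32)^2
\end{array}$
\caption{One infinite family and $39$ sporadic entries. Here $R=3^75^5$.}\label{tab}
\end{table}

The case $d=4$ is \cite[Thm.~1.1]{IS}, and the quadruple $(1,1,1,3)/6$ corresponds to the K3 surfaces of \cite{GLN}. All orders in the table are even, so $r=0$ when $d$ is odd. For $\ell=5$ and $\ell=7$ the rank $r$ is bounded independently of $d$. For example, the $7$-primary part for $x^6+y^6+z^6=7w^6$ is $(\Z/7)^3$. For $\ell=3$ the rank is unbounded: if $d=2\cdot5^k$ and $c=((-3)^{d/2-3},1,1,1)$, then $r\geq k$.

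\begin{theo}\label{main2}
{\rm (i)} Let $\ell\nmid 2d$ be a prime. Every element of $\Br(X)\{\ell\}$ has constant evaluation on $X(\Q_p)$ for each $p\neq\ell$.

{\rm (ii)} Let $H\subset\Br(X)$ be a subgroup, and let $H'$ be the sum of the groups $H\{p\}$ for $p\mid 2d$. If $X(\A_\Q)^{H'}\neq\emptyset$, then $X(\A_\Q)^H\neq\emptyset$.
\end{theo}

\begin{cor}
Let $d$ be even. Then the classes of order prime to $d$ do not obstruct the Hasse principle on $X$. If $X(\A_\Q)^{\Br}$ is empty, then the classes killed by a power of $d$ already account for this.
\end{cor}

This answers a question of Creutz and Viray \cite[Question 1.1]{CV} for diagonal surfaces of even degree over $\Q$. Nakahara had answered it for certain diagonal quartics, see \cite[\S1.2]{CV}. For $d=4$, part (i) of Theorem \ref{main2} is in \cite{IS} and \cite[Thm.~A]{I}.

The prime $2$ behaves differently.

\begin{theo}\label{main3}
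Let $d$ be odd.

{\rm (i)} We have $\big(\Br(X)/\Br_0(X)\big)\{2\}\simeq(\Z/2)^{r_0+r_1}$. Here $r_0$ is the number of conjugacy classes containing a permutation $a$ of $(1,1,2,-4)/m$ with $m\mid d$, $m\geq5$ and $64c^a\in\Q^{*m}$. There is a finite set $\Sigma$ of quadruples, independent of $d$ and $X$, such that $0\leq r_1\leq\#\{a\in\Sigma: da=0\}$.

{\rm (ii)} If $21\mid d$, there is an everywhere locally soluble diagonal surface of degree $d$ over $\Q$ on which a class of order $2$ obstructs the Hasse principle.
\end{theo}

We do not determine the set $\Sigma$. Nor do we treat the primes dividing $d$, or compute the obstruction to weak approximation. For the latter when $d=4$, see \cite{IS} and its corrigendum.

As in \cite{GS}, we start from Weil's description of the cohomology by Jacobi sums. In Section \ref{s2} we use the action of inertia at $\ell$, in the spirit of \cite{Se}, to obtain a condition on Hodge types. Section \ref{s3} solves the resulting linear relations between Bernoulli functions. It uses Schwarz's list and the non-vanishing of generalised Bernoulli numbers, which Koblitz and Rohrlich \cite{KR} applied to similar relations. Theorem \ref{main} is deduced in Section \ref{s4}. Section \ref{s5} proves Theorem \ref{main2}, evaluating classes by cup products on a product of curves as in \cite{IS}. Section \ref{s6} deals with the prime $2$.

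\section{Brauer groups and Jacobi sums}\label{s2}

Let $B:\R/\Z\to\R$ be given by $B(x)=x-\frac12$ for $0<x<1$ and $B(0)=0$. For $b\in\Q/\Z$ let $B_b$ be the function $t\mapsto B(tb)$ on $\widehat\Z^*$. Then $B_{-b}=-B_b$ and $\sum_{j\bmod k}B_{b+j/k}=B_{kb}$. For a quadruple $a$ the function
$$n_a=B_{a_0}+B_{a_1}+B_{a_2}+B_{a_3}$$
takes values in $\{-1,0,1\}$. When all orders are prime to $\ell$ we ignore the $\ell$-adic component of $t$, so that $n_a(\ell t)$ makes sense.

Let $K$ be a cyclotomic field with exactly $M$ roots of unity, and let $\p$ run over its primes outside a finite set. For $b\in\frac1M\Z/\Z$ let $\chi_b$ be the $Mb$-th power of the $M$-th power residue symbol at $\p$. For $x\in\Q^*$ let $[x]^b$ be the function $\p\mapsto\chi_b(x)$. For $b\neq0$ let $g(b)$ be the Gauss sum of $\chi_b$ with respect to the standard additive character, and put $\ga(b)=g(b)/g(1/2)$. We shall use the reflection formula, the Hasse--Davenport product formula, and the congruence obtained by raising a Gauss sum termwise to a prime power $\ell$:
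\begin{gather}
\ga(b)\ga(-b)=[-1]^{b+1/2},\label{refl}\\
\prod_{j=0}^{k-1}\ga(b+j/k)=[k]^{-kb}\ga(kb)\prod_{j=1}^{k-1}\ga(j/k)\qquad(kb\neq0),\label{HD}\\
g(b)^\ell\equiv[\ell]^{-\ell b}g(\ell b)\bmod\ell\qquad(\ell b\neq0).\label{frob}
\end{gather}

For a quadruple $a$ of order $m$ take $K=\Q(\mu_m)$, with ring of integers $\OO$ and automorphisms $\sigma_t$, $t\in(\Z/m)^*$. Put
$$J_a=\prod_i\ga(a_i)=({\rm N}\p)^{-2}\prod_i g(a_i),\qquad \psi_a=J_a\,[c^a]^{-1/m}.$$
These functions take values in $K^*$, and we extend them multiplicatively to ideals. By Weil \cite{W}, for $m\geq3$ and $z\equiv1\bmod m^2$ we have
\begin{equation}\label{weil}
J_a((z))=\prod_t\sigma_t^{-1}(z)^{-n_a(t)}.
\end{equation}

\begin{lem}\label{inertia}
Let $\ell\nmid m$ be a prime such that $\psi_a\equiv1\bmod\ell$. Put $\beta=\sum_i\val_\ell(c_i)a_i$.

{\rm (1)} For all $t$ we have $\sum_{j\geq1}\ell^{-j}n_a(\ell^jt)\equiv-t\beta\bmod\Z$.

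{\rm (2)} If $\psi_a\equiv1\bmod\ell^2$, then $n_a=0$ and $\psi_a=1$.

{\rm (3)} If $\ell$ is odd and $n_a=0$, then $\psi_a=1$.
\end{lem}
\begin{proof}
If $m=2$, then $n_a=0$, $J_a=1$ and $c^a$ is a square. So let $m\geq3$. Take $z\in\OO$ prime to $\ell$ and very close to $1$ at all other primes that divide $m$, occur in the $c_i$, or were excluded. Then (\ref{weil}) and the power reciprocity law give
$$\psi_a((z))^{-1}=\prod_t\sigma_t^{-1}(z)^{n_a(t)}\prod_{\lambda\mid\ell}\Big(\frac z\lambda\Big)_m^{m\beta}.$$
Fix $t$ and a prime $\lambda\mid\ell$, of norm $\ell^h$. Choose $z$ so that $\sigma_t^{-1}(z)$ is a primitive root $\omega$ modulo $\lambda$, and $z\equiv1$ modulo the primes above $\ell$ other than $\sigma_t\lambda$. Modulo $\lambda$, the right hand side is $\omega$ raised to the power
$$\sum_{j=1}^h\ell^{h-j}n_a(\ell^jt)+(\ell^h-1)t\beta.$$
Dividing this exponent by $\ell^h-1$ gives (1).

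For (2) take $z=1+\ell y$. We get $\sum_t n_a(t)\sigma_t^{-1}(y)\equiv0\bmod\ell$ for all $y\in\OO/\ell$. The $\sigma_t$ are linearly independent on the Galois algebra $\OO/\ell$, so $n_a=0$. When $n_a=0$, the values of $\psi_a$ are roots of unity by (\ref{weil}). A root of unity congruent to $1$ modulo $4$ or modulo an odd prime equals $1$. This proves (2) and (3).
\end{proof}

Say that $a$ {\em contributes at $\ell$} if $\psi_a\equiv1\bmod\ell$ and $\psi_a\neq1$.

\begin{prop}\label{count}
Let $\ell\nmid d$ be a prime. Then $(\Br(X)/\Br_0(X))\{\ell\}$ is a direct sum of copies of $\Z/\ell$, one for each conjugacy class of quadruples of order dividing $d$ that contribute at $\ell$. For odd $\ell$ it is equal to $\Br(\ov X)\{\ell\}^{\Gamma_\Q}$.
\end{prop}
\begin{proof}
The surface $\ov X$ is simply connected and $X$ has a zero-cycle of degree $d$. So, for a number field $k$, the Hochschild--Serre and Kummer sequences give
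\begin{equation}\label{HS}
(\Br(X_k)/\Br_0(X_k))\{\ell\}=\HH^2(\ov X,\Q_\ell/\Z_\ell(1))^{\Gamma_k}\big/\big(\Pic(\ov X)^{\Gamma_k}\otimes\Q_\ell/\Z_\ell\big).
\end{equation}
We recall the following from \cite[\S7]{D}, see also \cite[\S2]{GS}. The group of diagonal automorphisms, whose order is prime to $\ell$, decomposes $\HH^2(\ov X,\Z_\ell(1))$. The summands are the span of the hyperplane class and Galois modules $P_a$, one for each conjugacy class of quadruples of order $m\mid d$. The module $P_a$ is free of rank one over $\OO\otimes\Z_\ell$, and $\Gamma_\Q$ acts on it semilinearly. The geometric Frobenius at $\p$ acts as $\psi_a(\p)$, up to conjugating $a$. The Hodge types of $P_a$ are $(n_a(t),-n_a(t))$. Hence $\Pic(\ov X)\otimes\Z_\ell$ is spanned by the hyperplane class and the $P_a$ with $n_a=0$.

The ideal of $\OO\otimes\Z_\ell$ generated by the $\psi_a(\p)-1$ is Galois stable. By Lemma \ref{inertia} (2) it is $(1)$, $(\ell)$ or $0$. Since $\ell$ is unramified in $K$, Galois descent shows that $(P_a\otimes\Q_\ell/\Z_\ell)^{\Gamma_\Q}$ is then $0$, $\Z/\ell$ or $P_a^{\Gamma_\Q}\otimes\Q_\ell/\Z_\ell$, respectively. In the last case $n_a=0$, and the summand disappears in (\ref{HS}). This gives the first statement. The second follows from Lemma \ref{inertia} (3), because $\Br(\ov X)\{\ell\}$ is the sum of the $P_a\otimes\Q_\ell/\Z_\ell$ with $n_a\neq0$.
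\end{proof}

\section{Relations between Bernoulli functions}\label{s3}

In this section quadruples are listed up to permutation and conjugation.

\subsection{Character averages}

The {\em level} of $b\in\Q/\Z$ is its order, halved if that order is $2$ modulo $4$. Let $\xi$ be an odd primitive Dirichlet character modulo $N$. Let $f_\xi(F)$ be the Fourier coefficient at $\xi$ of a function $F$ on $\widehat\Z^*$, normalised by $f_\xi(B_{1/N})=1$. This is possible because $L(0,\bar\xi)\neq0$.

Given a non-empty set $\Xi$ of such characters, put $f=(f_\xi)_{\xi\in\Xi}$ and $e_u=(\xi(u))_{\xi\in\Xi}$. Then $f(B_b)=0$ unless $N$ divides the level of $b$. For $u$ prime to $N$,
$$f(B_{u/N})=e_u,\qquad\text{and}\qquad f(B_{u/N+1/2})=e_{2u}+e_{-u}\quad\text{if $N$ is odd}.$$
We use the Hermitian product given by averaging over $\Xi$, so the $e_u$ are unit vectors.

The average $\theta(u)$ of $\xi(u)$ over all primitive characters modulo $N$ is a product over $p^k\,\|\,N$. The factor at $p$ is $1$ if $u\equiv1\bmod p^k$. Otherwise it is $-1/(p-2)$ if $k=1$, it is $-1/(p-1)$ if $k\geq2$ and $u\equiv1\bmod p^{k-1}$, and it is $0$ in the remaining case. The averages over the even and the odd primitive characters are
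$$\rho^\pm_N(u)=\frac{\theta(u)\pm\theta(-u)}{1\pm\theta(-1)}.$$
In particular, odd primitive characters exist for all levels except $1$ and $12$.

\begin{lem}\label{est}
Let $N>1$ be prime to $3$.

{\rm (1)} Let $N$ be odd and $u\neq\pm1$. Then $|\rho_N^-(u)|<1/2$ and $\rho^-_N(2)=\rho_N^-(3)=0$. If $N=p^k$, then $|\rho^-_N(u)|\leq1/4$, and $\rho^-_N(u)=0$ unless $u\equiv\pm1\bmod p$. If $N\neq7$ and $\val_5(N)\neq1$, then $|\rho_N^+(u)|<1/3$.

{\rm (2)} Let $4\mid N$, $N\neq20$, and put $s=N/2-1$. Let $\nu$ be the maximum of $|\rho^-_N(u)|$ over $u\notin\{\pm1,\pm s\}$, or $0$ if there is no such $u$. Then $\rho^-_N(s)=1$ and $\nu\leq1/2$. If also $N\neq4,8,28$, then $\rho^-_N(3)+2\nu<1$.
\end{lem}
\begin{proof}
(1) For $u=2,3$ we have $\theta(u)=\theta(-u)$. If $N$ is not squarefree, then $\theta(-1)=0$ and one of $\theta(\pm u)$ vanishes. The other has absolute value at most $1/3$, and at most $1/4$ if $\val_5(N)\neq1$. If $N$ is prime, then $\rho^-_N(u)=0$ and $\rho^+_N(u)=-2/(N-3)$.

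Otherwise let $x>y$ be the two largest of the numbers $1/(p-2)$ for $p\mid N$. With two prime factors,
$$|\rho_N^+(u)|\leq\frac{x+y}{1+xy}\leq\frac12,\qquad|\rho^-_N(u)|\leq\frac{x+xy}{1-xy}\leq\frac37.$$
With more prime factors, $|\rho^\pm_N(u)|\leq\frac{135}{134}(x+xy)\leq\frac{27}{67}$. If $5\nmid N$, then $x\leq1/5$ and $y\leq1/9$, which gives $|\rho_N^+(u)|<1/3$.

(2) If $N/4$ is even or not squarefree, then $\nu\leq1/3$ as above. Moreover $\rho^-_N(3)=0$ unless $N=8M$ with $M$ odd and squarefree. In that case $\rho^-_N(3)=\prod_{p\mid M}(2-p)^{-1}$, which is at most $1/15$ for $M>1$.

If $N=4M$ with $M>5$ odd and squarefree, then $\rho_N^-=\chi_{-4}\,\rho_M^+$, where $\chi_{-4}$ is the odd character modulo $4$. For $M$ prime, $\rho_N^-(3)=\nu=2/(M-3)$. If $M$ has two prime factors, then $\rho^-_N(3)<0$ and $\nu\leq1/2$. If it has more, then $\rho_N^-(3)\leq1/67$ and $\nu\leq27/67$.
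\end{proof}

\begin{lem}\label{pair}
Let $b,b'$ have the same level $N>1$, prime to $3$, and let $\Xi$ consist of all odd primitive characters modulo $N$. Then $f(B_b)\neq0$. If $N\neq20$ and $f(B_b+B_{b'})=0$, then $b'=-b$ or $b'=b+1/2$.
\end{lem}
\begin{proof}
For $4\mid N$ use Lemma \ref{est} (2). Let $N$ be odd. The vectors $e_u$ and $e_{2u}-e_u$ have lengths $1$ and $\sqrt2$, and $e_u=e_v$ implies $u=v$. Suppose $e_{2u}-e_u=e_{2v}-e_v$ with $u\neq v$. Pairing with $e_u$ gives $\rho^-_N(v/u)-\rho^-_N(2v/u)=1$, so $2v=-u$. By symmetry $2u=-v$, so $3u=0$, which is impossible.
\end{proof}

\subsection{Quadruples for which $n_a$ has no zeros}

Let $\chi_{-3}$ be the odd character modulo $3$.

\begin{prop}\label{schwarz}
{\rm (1)} If $n_a=\pm\chi_{-3}$, then $a$ is one of the four entries of Table \ref{tab} for $\ell=7$.

{\rm (2)} If $n_a=\pm\chi_{-4}$, then $a$ is $(1,1,1,1)/4$, $(1,3,3,5)/12$ or $(1,1,5,5)/12$.

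{\rm (3)} If $3\nmid m$ and $n_a(3t)=n_a(t)\neq0$ for all $t$, then $a$ is $(1,1,3,3)/8$, $(1,3,7,9)/20$ or $(1,1,9,9)/20$.
\end{prop}
\begin{proof}
Put $u=a_0$, $v=a_0+a_1+a_2$ and $w=a_0+a_1$. We have $n_a(t)\neq0$ exactly when $\{tu,tv\}$ and $\{0,tw\}$ interlace on $\R/\Z$. This holds for all $t$ if and only if the equation of ${}_2F_1(u,v;w)$ has finite irreducible monodromy \cite[Thm.~4.8]{BH}.

Schwarz \cite{Sch} listed the exponent differences $(\delta_1,\delta_2,\delta_3)$ of these equations. Up to a common sign, the entries of $a$ are the numbers $(1\pm\delta_1\pm\delta_2\pm\delta_3)/2$ with an even number of minus signs. His list gives the family $(b,b,\frac12-b,\frac12-b)$ and ten further classes:
\begin{gather*}
\tfrac{(1,1,1,3)}6,\quad\tfrac{(1,2,2,7)}{12},\quad\tfrac{(1,5,5,19)}{30},\quad\tfrac{(1,3,3,5)}{12},\quad\tfrac{(1,1,1,7)}{10},\\
\tfrac{(1,2,4,8)}{15},\quad\tfrac{(1,3,7,9)}{20},\quad\tfrac{(1,5,7,11)}{24},\quad\tfrac{(1,9,9,11)}{30},\quad\tfrac{(1,11,19,29)}{60}.
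\end{gather*}
The first three have $n_a=-\chi_{-3}$, the fourth has $n_a=-\chi_{-4}$, and the fifth satisfies none of the hypotheses. In the second row $n_a(t)=n_a(1)$ for $t=2,3,11,11,11$, respectively, which rules out (1) and (2).

In the family we may take $b=1/N$, where $N$ is the level. Then $n_a=4B_b-2B_{2b}$, so $f_\xi(n_a)\neq0$ for every odd primitive $\xi$ modulo $N$. In (1) and (2) this forces $N\in\{3,4,12\}$, where $n_a$ is $-\chi_{-3}$, $-\chi_{-4}$, $-\chi_{-4}$, respectively. In (3) it forces $\rho_N^-(3)=1$, so $N$ is $8$ or $20$ by Lemma \ref{est}.
\end{proof}

\subsection{The relation attached to the prime $3$}

Call the quadruples $(b,b,b,-3b)$ {\em standard}.

\begin{prop}\label{three}
Let $a$ and $\alpha\in\Q/\Z$ have orders prime to $3$. Suppose that $2\alpha\neq0$ and $n_a=3B_\alpha-B_{3\alpha}$. Then $a$ is standard, or appears in Table \ref{tab} for $\ell=3$, or is one of
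\begin{equation}\label{extra}
\begin{array}{ll}
m=20:&(1,2,4,13),\ (1,2,8,9),\ (2,3,7,8),\ (2,4,7,7),\\
&(1,1,8,10),\ (1,1,2,16),\ (1,1,4,14);\\
m=28:&(1,1,7,19);\\
m=40:&(1,2,16,21).
\end{array}
\end{equation}
\end{prop}
\begin{proof}
Let $N$ be the level of $\alpha$ and put $w=3B_\alpha-B_{3\alpha}$. We may conjugate $a$ and $\alpha$ simultaneously.

We shall use the following {\em sign argument}. Suppose that $a$ arises from $(\alpha,\alpha,\alpha,-3\alpha)$ by multiplying some entries by a unit $s$. Suppose also that $s$ acts as $-1$ on a multiple of $\alpha$ whose order does not divide $4$. As the entries sum to zero, this multiple is killed by an integer $\pm1\pm1\pm1\mp3$, which must then be $0$. So all or none of the entries were multiplied, and $a$ is standard.

In Steps 1--3 we assume that the levels of all $a_i$ divide $N$. In each case we also record a real linear form $L$ on the odd functions on $(\Z/N)^*$ such that
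\begin{equation}\label{L}
L(w)>5/2,\qquad |L(B_b)|\leq1\ \text{ whenever the level of $b$ divides $N$.}
\end{equation}

\medskip\noindent{\em Step 1: $4\mid N$ and $N\neq4,8,20,28$.}
Take $\alpha=1/N$, let $\Xi$ consist of all odd primitive characters, and put $L=\langle f(\cdot),e_1\rangle$. Each $f(B_{a_i})$ is $0$ or some $e_u$. By Lemma \ref{est} (2), $L(w)=3-\rho^-_N(3)$ exceeds both $2+2\nu$ and $5/2$. So three of the $f(B_{a_i})$ equal $e_1$, and the fourth is $e_{-3}$. The sign argument with $s=N/2-1$ and the multiple $2\alpha$ shows that $a$ is standard.

\medskip\noindent{\em Step 2: $N\geq11$ is odd.}
Assume first that $N\neq35$. Let $p=5$ if $\val_5(N)=1$. Failing that, let $p=7$ if $7\mid N$. Failing that too, let $p$ be the largest prime factor of $N$. Write $N=QM$, with $Q$ a power of $p$ and $p\nmid M$. Let $s\equiv1\bmod Q$ and $s\equiv-1\bmod M$.

Let $\Xi$ consist of the primitive characters with odd $Q$-component and even $M$-component. Then $\langle e_u,e_1\rangle=\rho^-_Q(u)\rho^+_M(u)$. By Lemma \ref{est} (1) we have $e_{su}=e_u$, and
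$$|\langle e_u,e_v\rangle|<1/3\quad\text{unless}\quad u/v\in\{\pm1,\pm s\}.$$
Group the $e_u$ into {\em blocks} according to $\pm u\bmod p$. Distinct blocks are orthogonal. Each vector $v_i=f(B_{a_i})$ is $0$, $e_u$ or $e_{2u}+e_{-u}$, so it has at most one term in each block.

Let $\alpha=1/N$ and $L=\langle f(\cdot),e_1\rangle$, so that $L(w)=3$. Three of the $v_i$ must have the term $e_1$, and so lie in $\{e_1,\ e_1-e_2,\ e_1-e_{1/2}\}$. The fourth is then $je_2+ke_{1/2}-e_3$ with $j,k\geq0$. As $N\nmid35$, no two of $e_2,e_{1/2},e_3$ are proportional. Hence an integral combination involving at least two of them has length greater than $1$. Looking at each block, we get $j+k\leq1$.

If $j=k=0$, then $a$ is standard, by the sign argument if $M>1$ and directly if $M=1$. If $j+k=1$, then $e_2$ or $e_{1/2}$ equals $e_6$ or $e_{3/2}$. So one of $3$, $3/4$, $12$ lies in $\{1,s\}$. This forces $Q=11$ and $M\mid13$, so $N=11$ by the choice of $p$. We obtain $a=(1,2,2,17)/22$.

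Now let $\alpha=1/N+1/2$, so that $f(w)=3(e_2-e_1)+e_3-e_6$. The products of $f(w)$ with $e_2$ and with $-e_1$ both exceed $8/3$. We take $L=\langle f(\cdot),e_2\rangle$. Three of the $v_i$ have the term $e_2$ and three have the term $-e_1$. So two of them equal $e_2-e_1$. If a third does, then the fourth is $e_3-e_6$, and $a$ is standard as before.

Otherwise the remaining two lie in $\{e_2,\ e_2-e_4\}$ and $\{-e_1,\ e_{1/2}-e_1\}$. Comparing blocks gives $\{e_3,e_{-6}\}=\{e_{1/2},e_{-4}\}$. Modulo $p$ this means either $6\equiv4$, or both $3\equiv-4$ and $-12\equiv1$. Each alternative is impossible.

It remains to treat $N=35$. Let $\Xi$ consist of the products of $(\frac\cdot5)$ with the odd characters modulo $7$. Then $e_u=(\frac u5)\epsilon_{u\bmod 7}$, where $\epsilon_{-x}=-\epsilon_x$ and $\epsilon_1,\epsilon_2,\epsilon_4$ is a basis. Each $v_i$ is $0$, $\pm\epsilon_x$ or $\pm(\epsilon_x+\epsilon_y)$, with $x\neq y$ in $\{1,2,4\}$. The vector $f(w)$ is $3\epsilon_1-\epsilon_4$ or $-2\epsilon_1-3\epsilon_2+\epsilon_4$. A coordinate, up to sign, serves as $L$. Moreover $f(w)$ is not a sum of three vectors of the above kinds, so all $a_i$ have level $35$.

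The functions $B_{u/35}$, with $u$ a unit up to sign, are linearly independent. Indeed, the Fourier coefficient of $B_{1/35}$ at an odd $\xi$ of conductor $5$ or $7$ is a non-zero multiple of $1-\bar\xi(7)$ or $1-\bar\xi(5)$, respectively, and these do not vanish. So the preceding argument applies with $p=5$, with $s=1$, and with the $B_{u/35}$ as orthonormal vectors $e_u$.

\medskip\noindent{\em Step 3: small levels.}
Here we solve $\sum B_{a_i}=w$ in coordinates.

\smallskip
$N=4$. We have $w=4B_{1/4}$, so $a$ is standard. Take $L(B_{1/4})=1$.

\smallskip
$N=5$. Identify $B_{1/5}$ and $B_{2/5}$ with the complex numbers $1$ and ${\rm i}$. For $u=1,\dots,5$ the function $B_{u/10}$ is $1+{\rm i}$, $1$, $1-{\rm i}$, ${\rm i}$, $0$. For $\alpha=1/5$ we have $w=3+{\rm i}$ and take $L={\rm Re}$. The solutions, in tenths, are
$$(2,2,2,4),\ (1,2,3,4),\ (1,2,2,5),\ (1,1,3,5),\ (1,1,2,6).$$
For $\alpha=1/10$ we have $w=2+4{\rm i}$ and take $L={\rm Im}$. The solutions are $(1,1,1,7)$ and $(1,1,4,4)$.

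\smallskip
$N=7$. Use the basis $\epsilon_x=B_{x/7}$ for $x=1,2,4$, and let $L$ be the first coordinate. For $u=1,3,5$ the function $B_{u/14}$ is $\epsilon_1-\epsilon_4$, $\epsilon_2-\epsilon_4$, $\epsilon_1-\epsilon_2$. For $\alpha=1/7$ we have $w=3\epsilon_1+\epsilon_4$, and the sum of the coordinates shows that $a$ is standard. For $\alpha=1/14$ we have $w=3\epsilon_1-\epsilon_2-2\epsilon_4$. The solutions, in fourteenths, are
$$(1,1,1,11),\ (1,1,5,7),\ (1,1,2,10),\ (1,2,5,6),\ (1,3,5,5).$$

\smallskip
For $N=8,20,28$ take $\alpha=1/N$ and put $E_u=B_{u/N}-\frac12B_{2u/N}$. This function is $-\frac14$ times the sign of $\sin(2\pi tu/N)$.

\smallskip
$N=8$. We have $E_1=E_3$ and $w=2B_{1/4}+2E_1$. Take $L(B_{1/4})=1$ and $L(E_1)=1/2$. The solutions are $(1,1,1,5)$, $(1,1,2,4)$ and $(1,2,2,3)$.

\smallskip
$N=20$. We have $E_1=E_3=E_7=E_9$. A basis is $E_1$, $B_{1/4}$, $1$, ${\rm i}$, and $w=2E_1+1+2{\rm i}$. Let $L$ take the values $\frac12,0,0,1$ on this basis. The solutions with four entries of order $20$ are $(1,1,1,17)$ and $(1,1,7,11)$. In every other solution two entries lie in $\{1,3,7,9\}/20$ and two lie in $\frac1{10}\Z/\Z$. These solutions are
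\begin{gather*}
(1,3,8,8),\ (1,3,2,14),\ (7,9,2,2),\ (1,7,2,10),\ (1,7,4,8),\\
(1,9,2,8),\ (3,7,2,8),\ (7,7,2,4),\ (1,1,8,10),\ (1,1,2,16),\ (1,1,4,14).
\end{gather*}

$N=28$. Work modulo functions of $t\bmod7$. Then $E_1,E_9,E_{25}$ is a basis, and we have $E_{13u}=E_u$, $B_{1/4}=E_1+E_9+E_{25}$ and $w=3E_1+E_{25}$. Let $L$ be the first coordinate. The only decompositions of $w$ into at most four terms are $3E_1+E_{25}$ and $2E_1-E_9+B_{1/4}$. The first gives a standard quadruple by the sign argument. As $\sum a_i=0$, the second gives a conjugate of $(1,1,7,19)/28$.

\medskip\noindent{\em Step 4: the general case.}
Call $b$ {\em high} if its level does not divide $N$. Extend $L$ to all locally constant odd functions by first averaging over the units $t\equiv1\bmod N$. Let $b$ be high, of order prime to $3$, and let $p$ divide its level to a higher power than it divides $N$. Average $B_b$ over a suitable subgroup of $\Z_p^*$ consisting of such units. If $p^2$ divides the level, we get $B_{pb}/p$. If not, then $p\geq5$ and we get $(B_{pb}-B_{b'})/(p-1)$, where $b'$ is the prime-to-$p$ part of $b$. By induction on the order, $|L(B_b)|\leq1/2$ for high $b$. So by (\ref{L}) at most two entries of $a$ are high.

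Suppose there is a high entry, and choose one whose level $M$ is maximal for divisibility. By Lemma \ref{pair} there are exactly two high entries $b,b'$, both of level $M$. Furthermore $B_b+B_{b'}=B_e$ for some $e\neq0$. Indeed, if $M\neq20$, we take $e=1/2$ or $e=2b$. If $M=20$, the multiples of $E_1$ cancel, and the coordinates of Step 3 give $e\in\frac1{10}\Z/\Z$.

Replace $(b,b')$ by $(e,1/2)$. This gives a solution with at most one high entry, hence with none. It contains $1/2$, so it is one of
$$\tfrac{(1,1,2,4)}8,\quad\tfrac{(1,2,2,5)}{10},\quad\tfrac{(1,1,3,5)}{10},\quad\tfrac{(1,1,5,7)}{14},\quad\tfrac{(1,2,7,10)}{20},\quad\tfrac{(1,1,8,10)}{20}.$$
In particular $e\neq1/2$. There are two possibilities. In the first, $b$ and $b'$ are the two halves of $e$. This gives
\begin{gather*}
\tfrac{(1,2,4,9)}{16},\quad\tfrac{(1,4,4,11)}{20},\quad\tfrac{(1,2,6,11)}{20},\quad\tfrac{(2,2,3,13)}{20},\quad\tfrac{(1,2,10,15)}{28},\\
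\tfrac{(2,2,5,19)}{28},\quad\tfrac{(1,4,14,21)}{40},\quad\tfrac{(2,4,7,27)}{40},\quad\tfrac{(1,2,16,21)}{40}.
\end{gather*}
In the second, $M=20$, $N=5$ and $e=1/5$. This gives a conjugate of $(1,2,4,13)/20$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{lem}\label{cand}
Suppose that $a$ contributes at an odd prime $\ell\nmid m$. Then $\ell\leq7$ and $\beta\neq0$. Up to permutation and conjugation, either $a$ appears in Table \ref{tab} for $\ell$, or $\ell=3$ and $a$ is standard of odd order or belongs to {\rm(\ref{extra})}.
\end{lem}
\begin{proof}
Put $x(t)=\sum_{j\geq1}\ell^{-j}n_a(\ell^jt)$. By Lemma \ref{inertia} we have $n_a\neq0$ and
$$x(t)\equiv-t\beta\bmod\Z,\qquad|x(t)|\leq\frac1{\ell-1},\qquad n_a(\ell t)=\ell x(t)-x(\ell t).$$
Hence $\beta\neq0$. Unless $\beta$ has order $4$ or $6$, some $t\beta$ is at distance greater than $1/4$ from $\Z$. So for $\ell\geq5$ there are two cases: $x=\pm\chi_{-4}/4$ with $\ell=5$, and $x=\pm\chi_{-3}/6$ with $\ell\in\{5,7\}$. Then $n_a$ is $\pm\chi_{-4}$ or $\pm\chi_{-3}$, and Proposition \ref{schwarz} applies.

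Let $\ell=3$. If $\beta=1/2$, then $|x(t)|=1/2$ for all $t$. So $n_a(3t)=n_a(t)\neq0$, and Proposition \ref{schwarz} (3) applies. Otherwise $x=B_{3\alpha}$, where $\alpha$ has order prime to $3$ and $3\alpha=1/2-\beta$. Then $n_a=3B_\alpha-B_{3\alpha}$, and Proposition \ref{three} applies.
\end{proof}

\begin{prop}\label{kappa}
For each entry of Table \ref{tab} we have $J_a\equiv[\kappa]^{1/m}\bmod\ell$.
\end{prop}
\begin{proof}
By the Hasse--Davenport lifting formula, such congruences persist over larger cyclotomic fields. From (\ref{refl}) and (\ref{HD}) we obtain
$${\rm(I)}\quad\ga(\tfrac b2)\ga(\tfrac b2+\tfrac12)=[2]^{-b}\ga(b),\qquad{\rm(II)}\quad\ga(2b)\ga(\tfrac12-b)=[-4]^b\ga(b).$$
Since $\ga(1/2)=1$, these describe the change in $J_a$ when two entries $(b,\frac12)$ are replaced by $(\frac b2,\frac b2+\frac12)$ or by $(2b,\frac12-b)$. For $b=A/m$, move (II) multiplies $\kappa$ by $(-4)^A$. Move (I) replaces $\kappa$ by $2^{-A}\kappa$ if $A$ is even. If $A$ is odd, it doubles $m$ and replaces $\kappa$ by $(2^{-A}\kappa)^2$. Below we write $\ga_u=\ga(u/m)$.

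\smallskip
{\em The cases $\ell=5,7$.} By Chebotarev's theorem it suffices to consider primes of degree one. We use the facts on cubic and quartic Gauss sums and reciprocity in \cite[Ch.~9]{IR}. Let $\p=(\pi)$ with $\pi$ primary.

In $\Q(\mu_4)$ we have $g(1/4)^4=\pi^3\bar\pi$. So for $a=(1,1,1,1)/4$,
$$J_a=\pi/\bar\pi\equiv\Big(\frac\pi5\Big)_4=[5]^{1/4}\bmod5,$$
as in \cite[\S4]{IS}. In $\Q(\mu_3)$ we have $g(1/3)^3=\pi^2\bar\pi$. So for $a=(1,1,1,3)/6$, identity (I) gives $J_a=(g(1/3)/g(2/3))^3=\pi/\bar\pi$. This is congruent to $(\frac\pi7)_6$ modulo $7$ and to $(\frac\pi5)_6^{-1}$ modulo $5$. By cubic and quadratic reciprocity these symbols equal $[-7]^{1/6}$ and $[5]^{-1/6}$. The two moves now give $(1,2,2,7)/12$ and $(1,1,2,2)/6$.

For $m=12$, formula (\ref{HD}) with $k=3$ gives $\ga_1\ga_5=[-3]^{-1/4}\ga_3^2$. This settles $(1,3,3,5)$ and $(1,1,5,5)$. For $m=30$, identity (I) and formula (\ref{HD}) with $k=5$ give
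$$\ga_1\ga_{19}=[2]^{-1/3}\frac{\ga_2\ga_8}{\ga_4\ga_{16}}=[10]^{-1/3}\frac{\ga_{10}}{\ga_{20}}=[5]^{-1/3}\ga_5.$$
This settles $(1,5,5,19)$.

\smallskip
{\em The case $\ell=3$.} By (\ref{frob}),
\begin{equation}\label{cube}
\ga(b)^3\equiv[3]^{1/2-3b}\ga(3b),\qquad\text{hence}\qquad J_{(b,b,b,-3b)}\equiv[-3]^{1/2-3b}\bmod3.
\end{equation}
This gives the infinite family. It also gives the value $\kappa=-1/3$ for $(2,2,2,4)$ with denominator $10$, and $\kappa=-3^5$ for $(2,2,2,16)$ with denominator $22$. We need the following identities:
$$\begin{array}{ll}
m=10:&\ga_4^2=[-64]^{1/10}\ga_1\ga_7,\\
m=14:&\ga_1\ga_9\ga_{11}=1,\quad\text{so that}\quad\ga_1\ga_{11}=\ga_5,\quad\ga_3\ga_5=\ga_1,\\
m=20:&\ga_7\ga_{11}=[5]^{1/4}\ga_1\ga_{17},\quad\ga_3\ga_7=[5]^{1/4}\ga_1\ga_9,\\
m=22:&\ga_1\ga_{17}=[-2^8]^{1/22}\ga_2\ga_{16}.
\end{array}$$
The first combines (II) for $b=1/10$ with (I) for $b=2/5$. The second is the product of (I) for $b=1/7,2/7,4/7$. The third comes from (\ref{HD}) with $k=5$ and $b=1/20$. The fourth comes from (I) for $b=1/11,6/11$. We have used (\ref{refl}) throughout.

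Comparison with standard quadruples now gives the entries $(1,1,4,4)$, $(1,1,5,7)$, $(1,3,5,5)$, $(1,1,7,11)$ and $(1,2,2,17)$. In each row below, every quadruple on the right arises from the one on the left by a single move. The value of $\kappa$ for the first on the right is already known, and it determines the rest of the row.
$$\begin{array}{lcl}
(1,1,2,4)&\to&(1,1,1,5),\ (1,2,2,3),\ (1,2,4,9)\\
(1,2,2,5)&\to&(2,2,2,4),\ (1,2,3,4),\ (1,1,2,6),\ (1,4,4,11)\\
(1,1,3,5)&\to&(1,2,3,4),\ (1,2,6,11),\ (2,2,3,13)\\
(1,2,7,10)&\to&(1,1,7,11),\ (2,2,7,9),\ (1,4,7,8),\ (1,2,3,14),\\
&&(1,4,14,21),\ (2,4,7,27)
\end{array}$$
Here each denominator is the sum of the four numbers. Single moves from $(1,1,5,7)$ give $(1,2,5,6)$, $(1,1,2,10)$, $(1,2,10,15)$ and $(2,2,5,19)$. The identity for $m=10$ leads from $(1,2,3,14)$ to $(1,3,8,8)$.

Three entries remain. For $m=8$, (\ref{cube}) gives $(\ga_1\ga_3)^3\equiv[3]^{1/2}\ga_1\ga_3$, so $(\ga_1\ga_3)^2\equiv[3]^{1/2}$. For $m=20$ it gives $(\ga_1\ga_9)^3\equiv[3]^{1/2}\ga_3\ga_7$. Hence $(\ga_1\ga_9)^2\equiv[3]^{1/2}[5]^{1/4}$ and $\ga_1\ga_3\ga_7\ga_9\equiv[3]^{1/2}$.
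\end{proof}

\begin{lem}\label{none}
The standard quadruples of order prime to $6$ and the quadruples {\rm(\ref{extra})} never contribute at $3$.
\end{lem}
\begin{proof}
In the first case (\ref{cube}) would imply that $[-3]^{1/2}$ has odd order on $\Q(\mu_m)$. But $\sqrt{-3}\notin\Q(\mu_m)$.

Let $m$ be $20$ or $40$, and let $\p$ lie over a large prime $p\equiv3\bmod20$. Its residue field is $\F_{p^4}$, and $40$ divides $(p^4-1)/(p-1)$. So $[x]^b=1$ at $\p$ for all rational $x$ prime to $p$. Since $\ga(pb)=\ga(b)$, the numbers $\ga(u/20)$ for $u=1,3,7,9$ have a common value $z$. We have $\ga(-u/20)=z^{-1}$, and $z^2\equiv1\bmod3$ by (\ref{cube}). By (I), $\ga(b)=1$ when $b$ has order $10$.

As $p^2\equiv-1\bmod5$, Stickelberger's evaluation of pure Gauss sums gives $g(b)=p^2$ when $b$ has order $5$. Since $g(1/2)=-p^2$, we get $\ga(b)=-1$ for such $b$. Each quadruple of order $20$ in (\ref{extra}) has two entries of order $20$, one of order $5$, and one of order $2$ or $10$. Hence $\psi_a(\p)\equiv-1\bmod3$. The quadruple of order $40$ comes from $(1,1,8,10)$ by move (I), so the same holds for it.

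Let $m=28$. Then $J_{(1,1,1,25)/28}=\varepsilon J_a$, where $\varepsilon=\ga_1\ga_9\ga_{21}\ga_{25}$. Multiply (II) for $28b=1,9,25$ and use the identity for $m=14$. This gives $\ga_5\ga_{13}\ga_{17}=\ga_1\ga_9\ga_{25}$. Now (\ref{HD}) with $k=7$ gives $\varepsilon^2=[-7]^{-1/4}$. If $a$ contributed, we would have $\varepsilon\equiv[C]^{1/28}\bmod3$ for some $C\in\Q^*$. Then $(-7)^7C^2$ would be a $28$th power in $\Q(\mu_{28})$. But its valuation at a prime above $7$ is $2$ modulo $4$.
\end{proof}

\noindent{\em End of proof of Theorem \ref{main}.} By Proposition \ref{count} and Lemmas \ref{cand} and \ref{none}, only the entries of the table can contribute. They have $n_a(1)=-1$, so $\psi_a\neq1$. By Proposition \ref{kappa}, such an entry contributes if and only if $[\kappa/c^a]^{1/m}\equiv1\bmod\ell$. As $\ell\nmid m$, this means $[\kappa/c^a]^{1/m}=1$. By Kummer theory this is equivalent to $c^a\in\kappa\,\Q(\mu_m)^{*m}$. \qed

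\section{Proof of Theorem \ref{main2}}\label{s5}

\subsection{Preliminaries}

Consider a diagonal surface over a field $k$ of characteristic $0$. Call a Brauer class on it {\em normalised} if it vanishes at every point with a zero coordinate, over every extension of $k$.

\begin{lem}
If $\ell\nmid d$, every $\sA\in\Br(X_k)\{\ell\}$ is uniquely the sum of a constant class and a normalised class.
\end{lem}
\begin{proof}
Forgetting $x_j$ gives a finite flat map $X\to\PP^2$ of degree $d$. Let $\sA_j\in\Br(\PP^2_k)=\Br(k)$ be the corestriction of $\sA$. The map $(c_ix_i^d)_i$ from $X$ to a plane factors through each of these four maps, and the corestriction of $\sA$ along it is $d^2\sA_j$. So $\sA_j$ does not depend on $j$.

Corestriction commutes with base change \cite[\S3.8]{CTS}, and the $j$-th map is totally ramified along $x_j=0$. Hence $d\,\sA(P)=\sA_j$ whenever $x_j(P)=0$, and $\sA-d^{-1}\sA_j$ is normalised. Uniqueness holds because $x_2=x_3=0$ is a zero-cycle of degree $d$.
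\end{proof}

\subsection{Proof of (i)}

We show that a normalised class $\sA\in\Br(X)\{\ell\}$ vanishes on $X(\Q_p)$ for $p\neq\ell$. We may assume that $\sA$ generates the summand attached to one quadruple $a$ in Proposition \ref{count}. The module $P_a$ is pulled back from the surface of degree $m$ with the same coefficients, so we may assume $d=m$.

The trace $\OO/\ell\to\F_\ell$ is surjective. Hence, by (\ref{HS}), $\sA$ is the corestriction of a normalised class of order $\ell$ over $\Q(\mu_m)$. It therefore suffices to prove the following lemma.

\begin{lem}
Let $F$ be a finite extension of $\Q_p(\mu_m)$, and let $\ell\nmid2mp$. A normalised class $\sA$ of order $\ell$ on a diagonal surface of degree $m$ over $F$ vanishes at every $F$-point $P$.
\end{lem}
\begin{proof}
We may replace $F$ by extensions of degree prime to $\ell$. In particular we may adjoin $m$-th roots. So we may take the surface to be $x_0^m+x_1^m=x_2^m+x_3^m$. Let $C$ be the curve $u^m+v^m=w^m$, with base point $O=(0:1:1)$. The formula $(uw':vw':u'w:v'w)$ defines a dominant rational map from $C\times C$ to the surface. By continuity we may assume $x_0^m+x_1^m\neq0$ at $P$. After adjoining an $m$-th root, $P$ lifts to a point $(P_1,P_2)$ with $ww'\neq0$.

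The Jacobian $J$ of $C$ is isogenous over $\Q(\mu_m)$ to a product of abelian varieties with complex multiplication by fields $\Q(\mu_{m'})$, $m'\mid m$. By \cite[Thm.~6]{ST}, inertia acts on the Tate module of each factor through the roots of unity of that field. So after a further extension of degree prime to $\ell$, the variety $J$ has good reduction.

By purity the pullback of $\sA$ lies in $\Br(C\times C)$. It vanishes at $(P_1,O)$, $(O,P_2)$ and $(O,O)$, because $\sA$ is normalised. Lift it to $\HH^2(C\times C,\mu_\ell)$, and subtract classes pulled back from the two factors so that it vanishes on $C\times O$ and $O\times C$. This does not change the value at $(P_1,P_2)$.

By the K\"unneth formula, the classes vanishing on both curves correspond to the Galois-equivariant pairings $J[\ell]\times J[\ell]\to\mu_\ell$. A pairing gives the cup product of the two pullbacks of the torsor $\ell:J\to J$, cf.\ \cite[\S5.7]{CTS}. Thus $\sA(P)$ is a cup product of the Kummer classes of $P_1-O$ and $P_2-O$ in $\HH^1(F,J[\ell])$. These classes are unramified, since $J$ has good reduction and $p\neq\ell$. Their product comes from $\HH^2(\widehat\Z,\mu_\ell)=0$.
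\end{proof}

\subsection{Proof of (ii)}

\begin{lem}\label{move}
Let $\ell\nmid2d$ be a prime dividing the order of an element of $\Br(X)/\Br_0(X)$, and let $P\in X(\Q_\ell)$. There is a point $P'\in X(\Q_\ell)$ with a zero coordinate such that every class of order prime to $\ell$ takes the same value at $P$ and at $P'$.
\end{lem}
\begin{proof}
By Lemma \ref{cand}, some quadruple of order dividing $d$ has $\beta\neq0$. So the $\val_\ell(c_i)$ are not all congruent modulo $d$. Hence there are $i\neq j$ such that, at $P$, we have $x_i\neq0$ and $\eta=c_jx_j^d/c_ix_i^d\in\ell\Z_\ell$.

Let $S$ be the $\ell$-adic completion of $\Z_\ell[u]$. Replace $x_j$ by $ux_j$, and $x_i$ by $x_i(1+\eta(1-u^d))^{1/d}$. This defines a point of $X(S[1/\ell])$. It specialises to $P$ at $u=1$, and to a point $P'$ with $x_j=0$ at $u=0$.

Pull back a class of order $n$ prime to $\ell$ to $S[1/\ell]$. Its residue along $\ell=0$ lies in $\HH^1(\A^1_{\F_\ell},\Z/n)=\HH^1(\F_\ell,\Z/n)$. By purity \cite[\S3.7]{CTS}, the class is the sum of an element of $\Br(\Q_\ell)$ and an element of $\Br(S)$. The latter vanishes at $u=0$ and $u=1$, because $\Br(\Z_\ell)=0$.
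\end{proof}

Take a point of $X(\A_\Q)^{H'}$. Modify it by Lemma \ref{move} at each of the primes $3,5,7$ to which the lemma applies. The new point is still orthogonal to $H'$. For $\ell\nmid2d$, a normalised $\ell$-primary class vanishes at its $\ell$-adic component by construction. It vanishes at the other finite places by the proof of (i), and at the real place because $\ell$ is odd. So the new point is orthogonal to all classes of order prime to $2d$, and hence to $H$. \qed

\section{Proof of Theorem \ref{main3}}\label{s6}

\subsection{Proof of (i)}

Consider the following three types of quadruples of odd order, up to permutation:
$$(b,-b,b',-b'),\qquad(b,b+\tfrac13,b+\tfrac23,-3b),\qquad(b,b,2b,-4b).$$
For the first two types $\psi_a$ has odd order by (\ref{refl}) and (\ref{HD}), so they do not contribute at $2$. For the third type (\ref{frob}) gives $J_a\equiv[2]^{-6b}\bmod2$. If $m=3$, it is also of the first type. If $m\geq5$, then $n_a\neq0$. So the third type accounts for $r_0$.

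Put $\tau(x)=\sum_{j\geq1}2^{-j}B(2^jx)$, and define $G:(\R/\Z)^5\to\R/\Z$ by
$$G(z)=\tau(z_0)+\dots+\tau(z_3)+z_4.$$
Let $\Sigma$ be the set of quadruples $a$ of odd order $m$, not of the three types, for which there is $\beta\in\frac1m\Z/\Z$ with $G(ta,t\beta)=0$ for all units $t$. By Lemma \ref{inertia} and Proposition \ref{count} it suffices to show that $\Sigma$ is finite.

Suppose not. Choose points $z^{(j)}=(a^{(j)},\beta^{(j)})$ with distinct $a^{(j)}\in\Sigma$. After passing to a subsequence, for each $h\in\Z^5$ the element $h\cdot z^{(j)}$ either is eventually constant or has order tending to infinity. The $h$ of the first kind form a saturated subgroup, whose annihilator is a subtorus $T$. After dropping finitely many terms, all $z^{(j)}$ lie in $z+T$, where $z=(a,\beta)$ is the first of them.

Consider the points $tz^{(j)}$ with $t$ a unit congruent to $1$ modulo the order of $z$. The normalised trace of a root of unity down to a fixed number field tends to $0$ as its order grows. So by Weyl's criterion these points are dense in $z+T$.

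Choose a one-parameter subgroup $x\mapsto kx$ of $T$, with $k\in\Z^5$, such that $k_i\neq0$ whenever the $i$-th coordinate is non-constant on $T$. The set $I=\{i\leq3:k_i\neq0\}$ is non-empty. As $\tau$ is continuous at irrational points, $G(z+kx)=0$ for all irrational $x$. So the jumps of $\sum_{i\in I}\tau(a_i+k_ix)$ are integers.

The function $\tau$ jumps by $-2^{1-n}$ at rationals with denominator $2^n$, $n\geq1$, and it is continuous at non-dyadic points. For $i\in I$ write $k_i=w_ik_i'$, where $k_i'>0$ is odd and $w_i$ is a power of $2$ up to sign. Let $C_i$ be the set of $y\in\Q/\Z$ of odd order with $a_i+k_iy=0$. It is a coset of the subgroup of order $k_i'$. Computing the jump at $y+2^{-n}$ for large $n$ gives
$$\sum_{i\in I}w_i\mathbf 1_{C_i}=0.$$
Define the weight of a coset to be the sum of the $w_i$ for which $C_i$ is that coset.

Suppose some coset has non-zero weight, and let $C$ be a largest such coset. Every other coset of non-zero weight meets $C$ in at most a third of its points, and together they cover $C$. So there are exactly three others, they meet $C$ in disjoint thirds, and their weights are opposite to that of $C$. They cannot cancel outside $C$, so they are contained in it. This means that $a$ is of the second type.

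Suppose instead that all weights vanish. For the indices belonging to one coset we have $a_i=w_ib$ with a common $b$, and $\sum w_i=0$. If there are two such indices, then $a$ is of the first type. Three indices would force the fourth entry to vanish. If there are four, then either two of the $w_i$ are opposite, or they are proportional to a permutation of $(1,1,2,-4)$. So $a$ is of the first or third type. In every case we contradict $a\in\Sigma$. \qed

\medskip\noindent{\bf Remark} The term $r_1$ cannot be omitted. For $a=(1,2,4,8)/15$ the values of $J_a$ are fixed by $\sigma_2$, so $J_a\equiv1\bmod2$. Thus $a$ contributes on the Fermat surface of degree $15$.

\subsection{Proof of (ii)}

The number $2^{11}/11^4$ is $1$ modulo $49$, so it has a seventh root in $\Z_7$. By Dirichlet's theorem we can choose distinct primes $p_1,p_2>d^4$ and an odd integer $e$ with the following properties. The triple $(p_1,p_2,e)$ is $7$-adically very close to $(1/16,\,-11/16,\,(2^{11}/11^4)^{1/7})$. It is $q$-adically very close to $(-1,-1,-1)$ for all other odd primes $q\leq d^4$. Let $X$ have coefficients
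$$c=(1,\ e^7p_2^4/p_1^2,\ 32p_1,\ 16p_2).$$

{\em Local solubility.} Over $\Q_7$ the coefficients equal $(1,8,2,-11)$ up to $d$-th powers of units, and $1+8+2-11=0$. For the other primes $q\leq d^4$, and over $\R$, the number $c_1$ is a $d$-th power. By construction $p_1-1$ and $p_2-1$ are prime to $d$. So at $p_1$ and $p_2$ all units are $d$-th powers, and two of the coefficients are units. At the remaining primes the curve $x_1=0$ has good reduction, and it has a point by the Weil bound.

\smallskip
{\em The algebra.} Put $y_i=c_ix_i^d$ and
$$u=-y_2/y_0,\qquad s=e\,(x_0x_1x_2^2/x_3^4)^{d/7},\qquad\Phi=1+s+\dots+s^6.$$
Then $s^7=64y_0y_1y_2^2/y_3^4$. Using $\sum y_i=0$ we get
\begin{equation}\label{norm}
y_3^4(1-s^7)=(y_3^2-8y_0y_2)^2+16y_0y_2(y_3+2y_2)^2.
\end{equation}
Hence $(u,1-s^7)=0$ in $\Br(\Q(X))$, and we may set
$$\sA=(u,\Phi)=(u,1-s).$$
Along $x_0x_1x_2=0$ we have $\Phi=1$. Along $x_3=0$ the function $u$ is a unit and $\Phi$ has even valuation. Along each component of $\Phi=0$ the function $u$ is a square by (\ref{norm}), because the two squares there vanish together at only finitely many points. By purity $\sA\in\Br(X)$. By continuity it suffices to evaluate $\sA$ at points with $y_0y_1y_2y_3\neq0$ and $s^7\neq1$.

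\smallskip
{\em Evaluation.} Over $\R$ we have $\Phi>0$, so $\sA$ vanishes. At a prime $q$ put $v_i=\val_q(y_i)-\min_j\val_q(y_j)$. At least two of the $v_i$ are zero.

Let $q\nmid14$. If $\val_q(s)\neq0$, then $\Phi$ is a square. If $\val_q(s)=0$, then $v_0+v_1+2v_2=4v_3$. This forces $v_0$ and $v_2$ to be even, so $\val_q(u)$ is even. One of $\Phi$ and $1-s$ is a unit. So $\sA$ vanishes in both cases.

Let $q=2$. The $\val_2(y_i)$ are $0,0,5,4$ modulo $d$. So $v_0=v_1=0$, $v_2\geq5$ and $v_3\geq4$. We have $7\val_2(s)=6+2v_2-4v_3$, so $\val_2(s)$ is even. If $|\val_2(s)|\geq4$, then $\Phi$ is a square. If $|\val_2(s)|=2$, then $\Phi\in5\Q_2^{*2}$ and $\val_2(u)=v_2$ is even. If $\val_2(s)=0$, then $s\equiv y_1/y_0\equiv-1\bmod8$, so $\Phi$ is a square. Thus $\sA$ vanishes on $X(\Q_2)$.

Let $q=7$, and use the coefficients $(1,8,2,-11)$. Since $21\mid d$, each $d$-th power in $\Z_7$ is $0$ or $\pm1$ modulo $49$. The only non-empty signed subsums of $1,8,2,-11$ that vanish modulo $49$ are the full sum and its negative. So every primitive solution has $y\equiv\pm(1,8,2,-11)\bmod49$. Then $u\equiv-2\bmod7$ is a non-square unit. Also $s\equiv s^7\equiv1\bmod7$, so $\val_7(\Phi)=1$. Hence $\sA$ has invariant $1/2$ at every point of $X(\Q_7)$.

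The local invariants of $\sA$ therefore add up to $1/2$ at every adelic point of $X$. \qed

\end{document}
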